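\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\ddb}{\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\title[A local Cheng--Yau theorem]{A Local Cheng--Yau Theorem for Pluricanonical Bergman Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

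\begin{abstract}
Let \(\Omega\subset\C^n\), \(n\ge2\), be a bounded pseudoconvex domain with one smooth strongly pseudoconvex boundary point. Nothing is assumed about the rest of the boundary. For every \(m\ge2\), we prove that the \(m\)-canonical Bergman metric of \(\Omega\) coincides with its Cheng--Yau metric if and only if \(\Omega\) is biholomorphic to \(\B^n\). The proof also gives the pluricanonical form of the Cheng--Huang--Xiao conjecture for normal Stein spaces, with no algebraicity assumption. For \(m=1\) we obtain the same rigidity only under a univalence hypothesis.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A bounded pseudoconvex domain carries two canonical K\"ahler metrics: the Bergman metric, and the complete K\"ahler--Einstein metric of Cheng--Yau and Mok--Yau \cite{CY,MY}. Yau asked whether the two can agree on a domain that is not homogeneous \cite{Yau}. Cheng had conjectured that, among strongly pseudoconvex domains, they agree only on the ball.

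Cheng's conjecture was settled by Fu--Wong, Nemirovski--Shafikov and Huang--Xiao \cite{FW,NS,HX}, and extended to Stein manifolds by Huang--Li \cite{HL}. For normal Stein spaces with algebraic boundary it was proved by Ganguly--Sahi \cite{GS}, following Ebenfelt--Xiao--Xu \cite{EXX}. Hsiao--Huang--Li \cite{HHL} and Hsiao--Huang--Li--Shao \cite{HHLS} have now covered all smoothly bounded pseudoconvex domains. In the other direction, Bakkacha has proposed a nonhomogeneous example in \(\C^4\). It is described in \cite[\S1.1]{HHLS}, where it is observed to have no strongly pseudoconvex boundary point. This leads to the following question.

\begin{question}\label{q:local}
Suppose that a bounded pseudoconvex domain in \(\C^n\), \(n\ge2\), has one smooth strongly pseudoconvex boundary point, and that its Bergman metric equals its Cheng--Yau metric. Is the domain biholomorphic to \(\B^n\)?
\end{question}

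One such point is known to force the boundary to be spherical near it \cite{HHL}. It also suffices for passing from constant scalar curvature to the Einstein condition \cite{LL,EG}. But the characterizations of the ball cited above all use the whole boundary.

The Bergman metric is the first member of a canonical sequence. Let \(\omega=i\sum g_{j\bar l}\,dz_j\wedge d\bar z_l\) be a K\"ahler metric with \(\Ric\omega=-\omega\) on an \(n\)-dimensional manifold \(X\), and put \(u=\log\det(g_{j\bar l})\). A holomorphic \(m\)-canonical form \(F\,(dz)^m\) has the invariant square norm \(\int_X|F|^2e^{-(m-1)u}d\lambda\), where \(d\lambda\) is Lebesgue measure in the coordinates. Let \(K_m\) be the associated Bergman kernel on the diagonal, and set
\[
T_m:=K_me^{-mu},\qquad \omega_m:=\frac im\,\ddb\log K_m .
\]
Here \(m\) is a positive integer, or any real number \(m\ge1\) when \(X\) is a domain in \(\C^n\). Thus \(\omega_1\) is the Bergman metric, and \(\omega_m\) is Tian's sequence of Bergman metrics \cite{Ti,Yoo}. When the function \(T_m\) is constant, \(m\omega\) is called balanced \cite{Do,En2}. On the ball,
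\[
T_m\equiv t_m:=\frac{\Gamma(m(n+1))}{\pi^n(n+1)^n\,\Gamma(m(n+1)-n)} .
\]
In this paper we answer Question~\ref{q:local} for every member of the sequence after the first.

\begin{theorem}\label{thm:domain}
Let \(\Omega\subset\C^n\), \(n\ge2\), be a bounded pseudoconvex domain with a smooth strongly pseudoconvex boundary point, and let \(\omega\) be its Cheng--Yau metric. Fix a real number \(m\ge2\). Then \(\omega_m=\omega\) if and only if \(\Omega\) is biholomorphic to \(\B^n\).
\end{theorem}

We deduce this from a one-sided statement, which allows incomplete metrics. Let \(r\) be a smooth defining function for a strongly pseudoconvex hypersurface in an open set \(U\subset\C^n\), positive on the pseudoconvex side \(U^+\). Suppose that \(U^+\) is identified with an open subset of \(X\), and that \(L\cap U^+\) is closed in \(X\) for each compact \(L\subset U\). We call \(p\in\{r=0\}\) a \emph{regular boundary point} of \((X,\omega)\) if, near \(p\), the function \(e^{-u/(n+1)}\) is of class \(C^3\) up to the hypersurface and vanishes on it.

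\begin{theorem}\label{thm:main}
Let \(X\) be a connected complex manifold of dimension \(n\ge2\) that admits some complete K\"ahler metric. Let \(\omega\) be a K\"ahler metric on \(X\) with \(\Ric\omega=-\omega\) and with a regular boundary point \(p\). Let \(m\ge2\).
\begin{enumerate}
\item If \(T_m\le t_m\) near \(p\), then \(\omega\) has constant holomorphic sectional curvature.
\item If \(\omega_m=\omega\) near \(p\), then \((X,\omega)\) is holomorphically isometric to an open subset of full measure in \(\B^n\).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:stein}
Let \(\Omega\) be a connected normal Stein space of dimension \(n\ge2\), with isolated singularities and compact, smooth, strongly pseudoconvex boundary. Let \(\omega\) be a K\"ahler metric on its regular part with \(\Ric\omega=-\omega\), for which every point of \(\partial\Omega\) is regular. If \(\omega_m=\omega\) for one integer \(m\ge2\), then \(\Omega\) is biholomorphic to \(\B^n\).
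\end{corollary}

We do not settle Question~\ref{q:local} itself, which is the case \(m=1\), nor the range \(1<m<2\). Appendix~\ref{app:one} gives a partial result for \(m=1\).

\subsection*{Outline of the proof}
Near a regular boundary point, \(\omega\) differs little from the metric of the ball on very large geodesic balls. Using a test form, we bound \(\log(T_m/t_m)\) from below by an expression in the difference \(v\) of the two potentials. The Einstein equation cancels the term linear in \(v\). The quadratic term is positive on every solution of the linearized equation that does not come from a change of coordinates. It remains to produce such a solution, and there are two cases.

If the boundary is not spherical near \(p\), the solution comes from the first term of the Chern--Moser normal form.

If the boundary is spherical, then \(v=\kappa\rho^{n+1}+\cdots\), where \(\rho\) defines the sphere and \(\kappa\) depends on the global geometry of \(X\). At distance \(h\) from the boundary, the quadratic term has size \(\kappa^2h^{2(n+1)}\), while the unknown part of \(X\) contributes at most \(O(h^{m(n+1)})\). So the quadratic term dominates when \(m>2\). When \(m=2\) it gains a factor \(\log(1/h)\) and still dominates. Thus \(\kappa=0\), and unique continuation gives \(v=0\).

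\begin{remarks}
\begin{enumerate}
\item If \(T_m\) is constant for \emph{all} large \(m\), then local rigidity can be read from the second coefficient of the Tian--Yau--Zelditch expansion \cite{Lu,En1}. Our results concern a single value of \(m\).
\item The coefficient \(\kappa\) is the formally undetermined term in the boundary expansion of the Monge--Amp\`ere equation \cite{Fe,Gr}. Sphericity places no restriction on it, and eliminating it is what replaces the global boundary arguments of the earlier work.
\end{enumerate}
\end{remarks}

\section{Preliminaries}\label{sec:prelim}

From now on \(N=n+1\), \(k=m-1\ge1\) and \(a=mN\ge2N\). On \(\B^n\) put \(\rho=1-|\xi|^2\), \(\omega_0=-Ni\ddb\log\rho\) and \(dV=\rho^{-N}d\lambda\). Let \(\mu\) be the probability measure proportional to \(\rho^a\,dV\). Norms and covariant derivatives refer to \(\omega_0\), and \(|\ddb v|^2\) is the sum of the squares of the eigenvalues of \(i\ddb v\). With \(E=\sum\xi_j\partial_j\) and \(\Delta_e=\sum\partial_j\bar\partial_j\), the complex Laplacian is \(\Delta=(\rho/N)(\Delta_e-E\bar E)\), and
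\begin{equation}\label{eq:powers}
(\Delta-1)\rho^s=\lambda_s\rho^s-\frac{s^2}{N}\rho^{s+1},
\qquad \lambda_s:=\frac{(s-N)(s+1)}N .
\end{equation}
Define
\begin{equation}\label{eq:G}
G:=\sum_{l\ge0}c_l\rho^l,\qquad c_0=\frac1{\lambda_a},\qquad
\lambda_{a+l+1}c_{l+1}=\frac{(a+l)^2}{N}\,c_l .
\end{equation}
The \(c_l\) are positive and asymptotic to a multiple of \(l^{n-2}\). Hence \(G=O(|\xi|^{2-2n})\), and \(G=1/\lambda_a+O(\rho)\) near the sphere.

\begin{lemma}\label{lem:mean}
Let \(f\) be smooth on \(\B^n\).
\begin{enumerate}
\item If \(|f|+|\nabla f|+|\Delta f|=O(1/\rho)\), then
\[
\int f\,d\mu=\frac mk f(0)+\int (\Delta f-f)\,G\,d\mu .
\]
\item If \(f\) is holomorphic on \(\{|\xi|<1/2\}\) and \(f,|\bar\partial f|\in L^1(\mu)\), then
\[
\Bigl|\int f\,d\mu-f(0)\Bigr|\le C\int|\bar\partial f|\,d\mu .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:powers}, \((\Delta-1)\sum_{l<L}c_l\rho^{a+l}=\rho^a-c_L\lambda_{a+L}\rho^{a+L}\), and the last term tends to a point mass at \(0\). We may integrate by parts because \(\rho^{a-1}\in L^1(dV)\). This gives (1) with some constant in place of \(m/k\). To find the constant, take \(f=(1+|\xi|^2/n)/\rho\). It satisfies \(\Delta f=f\) and \(\int f\,d\mu=a/(a-N)=m/k\).

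For (2), let \(M(t)\) be the mean of \(f\) on \(\{|\xi|^2=t\}\). Then \(tM'(t)\) is the mean of \(\bar Ef\), and
\[
\int f\,d\mu-f(0)=\int_0^1M'(t)\,\mu(|\xi|^2>t)\,dt .
\]
Now use \(\mu(|\xi|^2>t)\le C(1-t)^{a-N+1}\) and \(\rho|\bar Ef|\le C|\bar\partial f|\).
\end{proof}

We identify \(\B^n\) with the Siegel domain \(\{\varrho>0\}\), where \(\varrho=2\re w-|z|^2\) for \((z,w)\in\C^{n-1}\times\C\), so that \(\xi=0\) corresponds to \((0,1)\). With \(D:=|w+1|\),
\begin{equation}\label{eq:siegel}
\rho=\frac{2\varrho}{D^2},\qquad \varrho\le2D,\qquad
d\mu=C\varrho^{a-N}D^{-2a}d\lambda,\qquad \mu(D>L)\le CL^{-a}.
\end{equation}
The functions \(\log\varrho\) and \(\log D\) have bounded covariant derivatives. We write \(\delta_h(z,w)=(h^{1/2}z,hw)\), and give \(z\) weight one and \(w\) weight two.

A \emph{chart} is a holomorphic embedding \(f\) of an open subset of \(\B^n\) into \(X\). When \(m\) is not an integer we also require its Jacobian to have a single-valued logarithm; this will be clear for all the charts we use. The \emph{deviation} of \(f\) is \(v=\log(f^*\omega^n/\omega_0^n)\). The Einstein condition gives \(f^*\omega=\omega_0+i\ddb v\). So, if \(A\) is the endomorphism associated with \(i\ddb v\), then \(\log\det(I+A)=v\). Where \(|A|\le1/2\), this reads
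\begin{equation}\label{eq:MA}
(\Delta-1)v=\tr A-\log\det(I+A)=\tfrac12|\ddb v|^2+O(|\ddb v|^3).
\end{equation}

The next result supplies regular boundary points. It is a weak form of \cite[Theorem~1]{Go}, which applies because \(u\to+\infty\) at the boundary \cite{MY}.

\begin{proposition}[Gontard]\label{prop:gontard}
For the Cheng--Yau metric of a bounded pseudoconvex domain in \(\C^n\), \(n\ge2\), the function \(e^{-u/N}\) is of class \(C^{n+1}\) up to the boundary near each smooth strongly pseudoconvex boundary point. In particular, such a point is regular.
\end{proposition}

Let \(J(r)=r^N\det\bigl(-\partial_j\bar\partial_l\log r\bigr)\) be Fefferman's bordered determinant. Near a smooth strongly pseudoconvex point there is a smooth defining function with \(J(r)=1+O(r^N)\) \cite{Fe}. For the sphere, \(J(\rho)=J(\varrho)=1\).

\begin{lemma}\label{lem:decay}
Let \(p\) be a regular boundary point, let \(J(r)=1+O(r^N)\), and put \(v=u+N\log r-n\log N\) and \(\sigma=N-\frac14\). Near \(p\), the function \(v\) and all its covariant derivatives with respect to \(\omega_r:=-Ni\ddb\log r\) are \(O(r^\sigma)\).
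\end{lemma}

\begin{proof}
The \(C^3\) function \(re^{-v/N}\) satisfies \(J=1\) and vanishes on the boundary. Hence \(v\) is \(C^2\) up to the boundary and vanishes there, and \(\omega=(1+O(r))\,\omega_r\). Let \(\mathcal L\) be the average of the complex Laplacians of \(\omega_r+ti\ddb v\) over \(0\le t\le1\). Then
\[
(\mathcal L-1)v=-\log J(r)=O(r^N).
\]
We have \(\mathcal Lr^\sigma=(\sigma(\sigma-n)/N+o(1))\,r^\sigma\), and \(\sigma(\sigma-n)<N\). For a boundary point \(p'\) near \(p\), write \(d\) for the Euclidean distance to \(p'\). Then
\[
|\mathcal Ld^{2N}|\le Crd^{2N-2}\le d^{2N}+Cr^N .
\]
So \((1-\mathcal L)(r^\sigma+d^{2N})\ge cr^\sigma\) on a small ball of fixed radius about \(p'\), and the maximum principle gives \(|v|\le C(r^\sigma+d^{2N})\) there. Taking for \(p'\) the nearest boundary point gives \(v=O(r^\sigma)\).

By the \(C^3\) hypothesis, the coefficients of \(\mathcal L\) are bounded in \(C^1\) on unit balls of \(\omega_r\). The usual Schauder bootstrap now gives the bounds on the derivatives.
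\end{proof}

\section{A lower bound for the kernel}\label{sec:lower}

We use Tian's method of peak sections \cite{Ti}, keeping all terms of second order. Let \(\theta>0\) be smooth on \(\B^n\), with
\begin{equation}\label{eq:theta}
|\nabla\log\theta|+|\nabla^2\log\theta|\le C_0 .
\end{equation}
Put \(\tau_j=\int\min(1,\theta)^j\,d\mu\) for \(j=2,3\). Put \(\chi=\chi_0(\theta)\), where \(0\le\chi_0\le1\) is a fixed smooth function equal to \(1\) on \([0,1/4]\) and to \(0\) on \([1/2,\infty)\). We say that a chart \(f\) is \emph{controlled by} \(\theta\) if it is defined on \(\{\theta<1\}\), the set \(f(\{\theta\le1/2\})\) is closed in \(X\), and
\[
|v|+|\nabla v|+|\ddb v|\le\theta .
\]

\begin{proposition}\label{prop:lower}
Let \(f\) be controlled by \(\theta\), and let \(H\) be holomorphic on \(\B^n\) with \(|H|\le C_0\theta\). If \(\tau_2\) is small enough, then
\begin{equation}\label{eq:lower}
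\log\frac{T_m(f(0))}{t_m}\ \ge\ \frac k2\int\chi\,\bigl(G\,|\ddb v|^2-k\,(v-\re H)^2\bigr)\,d\mu-C\sqrt{\tau_2\tau_3}.
\end{equation}
The constant \(C\) and the required smallness depend only on \(n\), \(m\) and \(C_0\).
\end{proposition}

\begin{proof}
By \eqref{eq:theta}, \(\theta\) is comparable to \(\theta(0)\) on \(\{|\xi|\le1/2\}\). So \(\chi=1\) there, and \(\int\min(1,\theta)^3G\,d\mu\le C\tau_3\). The set \(\{\chi\ne1\}\) has \(\mu\)-measure \(O(\tau_3)\), and \(\tau_3\le\tau_2\).

Put \(F=e^{kH/2}\) and \(\tilde v=v-\re H\). Let \(s\) be the smooth \(m\)-canonical form given by \(\chi F\) in the chart and by zero elsewhere. We rescale the norm by a constant so that
\[
\|s\|^2=\int\chi^2e^{-k\tilde v}\,d\mu .
\]
Let \(s-y\) be the orthogonal projection of \(s\) to the holomorphic forms. The weight has curvature \(k\omega\), and \(X\) admits a complete K\"ahler metric. So the H\"ormander--Demailly estimate \cite{De} gives \(\|y\|^2\le k^{-1}\|\bar\partial s\|^2\le C\tau_3\). Testing the kernel on \(s-y\),
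\begin{equation}\label{eq:test}
\frac{T_m(f(0))}{t_m}\ge\frac{|F(0)-y(0)|^2\,e^{-mv(0)}}{\|s\|^2}.
\end{equation}

We first estimate \(y(0)\). Put \(q=\chi y/F\). Then \(\int qe^{-k\tilde v}d\mu=\langle y,s\rangle=\|y\|^2\). By Cauchy--Schwarz,
\[
\Bigl|\int q\,d\mu\Bigr|\le\|y\|^2+C\|y\|\sqrt{\tau_2}\le C\sqrt{\tau_2\tau_3}.
\]
Since \(\bar\partial y=F\bar\partial\chi\), we have \(\bar\partial q=(y/F+\chi)\bar\partial\chi\), and so \(\int|\bar\partial q|\,d\mu\le C\tau_3\). Lemma~\ref{lem:mean}(2) gives \(|y(0)|\le C\sqrt{\tau_2\tau_3}\).

Next, Taylor's formula gives
\[
\log\|s\|^2\le\|s\|^2-1=-k\int\chi\tilde v\,d\mu+\frac{k^2}2\int\chi\tilde v^2\,d\mu+O(\tau_3).
\]
By Lemma~\ref{lem:mean}(2), \(\int\chi H\,d\mu=H(0)+O(\tau_3)\). By Lemma~\ref{lem:mean}(1) and \eqref{eq:MA},
\[
k\int\chi v\,d\mu=mv(0)+\frac k2\int\chi\,G\,|\ddb v|^2\,d\mu+O(\tau_3).
\]
Insert these in the logarithm of \eqref{eq:test}. The terms in \(v(0)\) and \(\re H(0)\) cancel, leaving \eqref{eq:lower}.
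\end{proof}

\begin{corollary}\label{cor:limit}
\(T_m\to t_m\) at every regular boundary point.
\end{corollary}

\begin{proof}
Let \(x_j\) tend to a regular boundary point. The standard scaling at the nearest boundary points gives charts \(f_j\), defined on balls that exhaust \(\B^n\), with \(f_j(0)=x_j\) and with deviations tending to \(0\) in \(C^2_{\rm loc}\). Restricting forms to \(f_j(\{|\xi|<R\})\) and using the sub-mean value inequality gives \(\limsup T_m(x_j)\le t_m/\mu(|\xi|<R)\). Now let \(R\to1\). For the reverse inequality, apply Proposition~\ref{prop:lower} with \(H=0\) and \(\theta=\delta/\rho\), and let first \(j\to\infty\) and then \(\delta\to0\).
\end{proof}

\section{Positivity of the quadratic term}\label{sec:positive}

We call a solution of \(\Delta v=v\) on \(\B^n\) \emph{trivial} if all the derivatives \(\partial_i\partial_j\bar\partial_{i'}\bar\partial_{j'}(\rho v)\) vanish. In homogeneous coordinates \(\rho v\) has bidegree \((1,1)\), and Euler's relation shows that this condition does not depend on the affine chart. In the Siegel domain it is therefore the same condition on \(\varrho v\).

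\begin{proposition}\label{prop:positive}
Let \(v\) be a real nontrivial solution of \(\Delta v=v\), with \(v,|\ddb v|\in L^2(\mu)\). Then there is a holomorphic polynomial \(H\) such that
\[
\int G\,|\ddb v|^2\,d\mu>k\int(v-\re H)^2\,d\mu .
\]
\end{proposition}

\begin{proof}
For \(\phi=\rho v\), the equation becomes \(\Delta_e\phi=(E-1)(\bar E-1)\phi\). Decompose \(v\) under \(\mathrm U(n)\), as in \cite{Fo}. Comparing Taylor coefficients, the component of type \((i,j)\) has
\begin{equation}\label{eq:mode}
\phi=Y(\xi)\,{}_2F_1\bigl(i-1,j-1;n+i+j;|\xi|^2\bigr),
\end{equation}
where \(Y\) is a harmonic polynomial of bidegree \((i,j)\). If \(\min(i,j)\le1\), then \(\phi\) is affine in \(\xi\) or in \(\bar\xi\), so the component is trivial. Hence \(v\) has a nonzero component with \(i,j\ge2\).

Let \(\Pi_s\) be the orthogonal projection of \(L^2(\rho^sdV)\) onto the closure of the pluriharmonic polynomials. Distinct components are orthogonal for all the invariant forms involved. So it is enough to prove, for a single (complex) component, that
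\begin{equation}\label{eq:goal}
\int|\ddb v|^2G\rho^a\,dV\ge k\int|v-\Pi_av|^2\rho^a\,dV,
\end{equation}
with strict inequality when \(i,j\ge2\) and \(Y\ne0\).

The function \eqref{eq:mode} is bounded, so \(v\) and its covariant derivatives are \(O(1/\rho)\). Since \(a>N+1\), the integrations by parts below are valid for \(s\ge a\). Put
\[
M_s=\int|v|^2\rho^sdV,\qquad Q_s=\int|\ddb v|^2\rho^sdV,\qquad
P_s=\re\int\bar\phi\,\Delta_e\phi\,\rho^sdV .
\]
The tensor \(i\ddb v-(\Delta v)\omega_0\) is divergence free. Therefore
\[
Q_s-M_s=\re\int\bar v\,\bigl(\langle\ddb v,\ddb\rho^s\rangle-v\,\Delta\rho^s\bigr)\,dV .
\]
Here \(\langle\ddb v,\ddb\rho^s\rangle=-(s/N)\rho^sv+(s/N)^2\rho^{s+2}E\bar Ev\), and \(E\bar Ev=\Delta_ev-Nv/\rho\). This gives
\[
Q_s=\Bigl(1-\frac{s(s-n+1)}N\Bigr)M_s+\frac{s^2}{N^2}\re\int\bar v\,\Delta_ev\,\rho^{s+2}dV .
\]
Now \(\rho\Delta_ev=\Delta_e\phi+(E+\bar E)v+nv\). Integrating the radial derivative by parts, the real part of the last integral is \(P_s+(s-n)(M_s-M_{s+1})\). Writing \(m_s=(s-N)M_s/N\), we arrive at
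\begin{equation}\label{eq:recursion}
Q_s=\lambda_sm_s-\frac{s^2}Nm_{s+1}+\frac{s^2}{N^2}P_s .
\end{equation}

Suppose that \(i,j\ge1\). Then \(\Pi_sv=0\). If \(\min(i,j)=1\), then \(\phi=Y\) and \(P_s=0\). If \(i,j\ge2\), then \(\phi\) and \(\Delta_e\phi\) are both \(Y\) times a power series in \(|\xi|^2\) with positive coefficients, and so \(P_s>0\).

Suppose that \(j=0\); the case \(i=0\) is conjugate to this one. Then
\[
\phi=\frac{N+(i-1)\rho}{n+i}\,Y,\qquad \Delta_e\phi=-(i-1)Y .
\]
The beta integrals \(I_s=\int|Y|^2\rho^sdV\) satisfy \(I_{s+1}/I_s=(s-n)/(s+i)\). Hence
\[
\Pi_sv=\frac s{s-N}\,Y,\qquad P_s=-\frac{(i-1)(s+1)}{s+i}\,I_s .
\]
Put \(\pi_s=\frac{s-N}N\int|\Pi_sv|^2\rho^sdV=s^2I_s/(N(s-N))\). Substitution shows that
\[
\lambda_s\pi_s-\frac{s^2}N\pi_{s+1}=-\frac{s^2}{N^2}P_s .
\]

So in all cases \eqref{eq:recursion} gives
\[
Q_s\ge\lambda_s\tilde m_s-\frac{s^2}N\tilde m_{s+1},\qquad
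\tilde m_s:=\frac{s-N}N\int|v-\Pi_sv|^2\rho^sdV,
\]
with strict inequality when \(i,j\ge2\). Multiply the inequality for \(s=a+l\) by \(c_l\) and sum over \(l\). By \eqref{eq:G} the right side telescopes to \(\tilde m_a-\lim_Lc_L\lambda_{a+L}\tilde m_{a+L}\). We have \(c_L\lambda_{a+L}=O(L^n)\). Comparing \(\Pi_sv\) with the first Taylor polynomial of \(v\) at \(0\) gives \(\tilde m_s=O(s^{-n-1})\), so the limit is zero. Since \((a-N)/N=k\), this proves \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:strict}
Let \(\Theta\in L^2(\mu)\) satisfy \eqref{eq:theta} and \(\inf\Theta>0\). Suppose that the charts \(f_\varepsilon\) are controlled by \(\varepsilon\Theta\), and that their deviations satisfy \(v_\varepsilon/\varepsilon\to v\) in \(C^2_{\rm loc}\) as \(\varepsilon\to0\). Then \(\Delta v=v\). If \(v\) is nontrivial, then \(T_m(f_\varepsilon(0))>t_m\) for all small \(\varepsilon\).
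\end{corollary}

\begin{proof}
The equation follows from \eqref{eq:MA}. Take \(H\) from Proposition~\ref{prop:positive}, and apply Proposition~\ref{prop:lower} with \(\varepsilon H\). By dominated convergence, \(\tau_2=O(\varepsilon^2)\) and \(\tau_3=o(\varepsilon^2)\), and the integral in \eqref{eq:lower} is \((c+o(1))\varepsilon^2\) with \(c>0\).
\end{proof}

\section{Strict inequality in the nonspherical case}\label{sec:nonspherical}

Put \(\ell=1\) if \(n\ge3\), and \(\ell=2\) if \(n=2\). We use the following facts from \cite{CM}. At any boundary point \(p\), a polynomial change of coordinates puts the defining function in the form
\[
r_0=\varrho+P_0+(\text{terms of weight}>2\ell+2),
\]
where \(P_0\) is homogeneous of weight \(2\ell+2\) and in normal form. A nonzero normal form never agrees on \(\{\varrho=0\}\) with \(\re(g+\sum\bar z_jf_j)\), for holomorphic polynomials \(g,f_j\). The point is called umbilic if \(P_0=0\). A smooth strongly pseudoconvex hypersurface all of whose points are umbilic is locally CR diffeomorphic to the sphere.

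\begin{proposition}\label{prop:nonspherical}
Every neighborhood of a regular, nonumbilic boundary point contains a point at which \(T_m>t_m\).
\end{proposition}

\begin{proof}
Fefferman's defining function is obtained from \(r_0\) in finitely many steps. Each step multiplies the current function \(r\) by \(J(r)^{-1/N}\) or by \(1+c(1-J(r))\), with \(c\) constant \cite{Fe}. Each of these factors is \(1\) plus terms of weight at least \(2\ell\). Hence the final function is
\[
r=\varrho+P+(\text{terms of weight}>2\ell+2),
\]
where \(P\) is homogeneous of weight \(2\ell+2\) and \(P=P_0\) on \(\{\varrho=0\}\).

Use the dilations \(\delta_h\) as charts. Where \(hD\) is small, the function \((r\circ\delta_h)/(h\varrho)-1\) and its covariant derivatives are \(O(h^\ell D^{\ell+1}/\varrho)\). By Lemma~\ref{lem:decay}, the deviation is
\[
v_h=-N\log\frac{r\circ\delta_h}{h\varrho}+O\bigl((hD)^\sigma\bigr),
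\]
with the same error for derivatives, wherever \(h^\ell D^{\ell+1}/\varrho\) is small. Recall that \(\sigma>2\ge\ell\) and \(\varrho\le2D\). So, for a large constant \(C\), the chart \(\delta_h\) is controlled by \(h^\ell\Theta\) with \(\Theta=CD^{\ell+1}/\varrho\), and
\[
h^{-\ell}v_h\to-NP/\varrho\qquad\text{in }C^2_{\rm loc}.
\]
By \eqref{eq:siegel}, \(\Theta\in L^2(\mu)\), because \(a-N>1\) and \(a>2\ell\).

Suppose that the limit were trivial. Then each monomial of \(P\) would have degree at most one in \((z,w)\) or in \((\bar z,\bar w)\). So
\[
P=\re\Bigl(f_0+\sum\bar z_jf_j+\bar wf_n\Bigr)
\]
with holomorphic polynomials \(f_j\). Since \(\bar w=|z|^2-w\) on \(\{\varrho=0\}\), this forces \(P_0=0\), a contradiction. Corollary~\ref{cor:strict} now applies.
\end{proof}

\section{Strict inequality in the spherical case}\label{sec:spherical}

Suppose now that the boundary is spherical near the regular point \(p\). A CR diffeomorphism onto a piece of the sphere extends holomorphically to the pseudoconvex side, smoothly up to the boundary. Thus we may identify a one-sided neighborhood of \(p\) with a cap of \(\B^n\), and \(p\) remains regular. Let \(v\) be the deviation of this chart. By Lemma~\ref{lem:decay}, \(v\) and its covariant derivatives are \(O(\rho^\sigma)\).

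\begin{lemma}\label{lem:kappa}
There is a function \(\kappa\), Lipschitz up to the sphere near \(p\), such that \(v=\kappa\rho^N+O(\rho^{N+1})\).
\end{lemma}

\begin{proof}
Start the recursion \eqref{eq:G} from the exponent \(N\), for which \(\lambda_N=0\). As in Lemma~\ref{lem:mean}, this produces the Green function of \(1-\Delta\):
\[
g(t)=\sum_{l\ge0}d_lt^{N+l},\qquad t=\frac{\rho(\xi)\rho(\zeta)}{\beta^2},\qquad \beta=|1-\langle\xi,\zeta\rangle| .
\]
Its singularity at \(t=1\) is integrable. Let \(\eta\) be a smooth Euclidean cutoff, supported in the cap and equal to \(1\) near \(p\), and put \(f=(1-\Delta)(\eta v)\). Then \(\eta v=\int g(t)f(\zeta)\,dV(\zeta)\). The function \(f\) is bounded, and near \(p\) it is \(O(\rho^{2\sigma})\) by \eqref{eq:MA}. Define
\[
\kappa(\xi)=d_0\int\beta^{-2N}f(\zeta)\,d\lambda(\zeta).
\]

We have \(\rho(\zeta)\le2\beta\) and \(2\sigma=2N-\frac12\). So, for \(\xi\) near \(p\), the Euclidean gradient of the integrand in \(\xi\) is \(O(\beta^{-3/2})\). Since \(3/2<N\), the integral \(\int\beta^{-3/2}d\lambda\) is bounded, and \(\kappa\) is Lipschitz.

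It remains to estimate the contribution of \(g(t)-d_0t^N\). On \(\{t\le1/2\}\) it is at most
\[
C\rho(\xi)^{N+1}\int\rho(\zeta)\,|f|\,\beta^{-2N-2}d\lambda\le C\rho(\xi)^{N+1}\int\beta^{-3/2}d\lambda .
\]
The set \(\{t>1/2\}\) is a geodesic ball of fixed radius about \(\xi\). It contributes \(O(\rho(\xi)^{2\sigma})\), and \(2\sigma>N+1\).
\end{proof}

\begin{proposition}\label{prop:spherical}
Unless \(v\) vanishes near \(p\), every neighborhood of \(p\) contains a point at which \(T_m>t_m\).
\end{proposition}

\begin{proof}
Suppose that \(\kappa\) vanishes on the sphere near \(p\). Then \(v=O(\rho^{N+1})\), and the same holds for its derivatives by Schauder estimates. Lemma~\ref{lem:uc} gives \(v=0\).

Otherwise \(\kappa\ne0\) at boundary points arbitrarily close to \(p\). Place such a point at the origin of the Siegel coordinates. Then
\[
v=\kappa_0\varrho^N+O\bigl(\varrho^N|w|^{1/2}\bigr)
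\]
with a constant \(\kappa_0\ne0\). Since \(\Delta\varrho^N=\varrho^N\), equation \eqref{eq:MA} and Schauder estimates give the same bound for the derivatives of the remainder. Put \(\varepsilon=h^N\). For a large constant \(C\), the chart \(\delta_h\) is controlled by \(\varepsilon\Theta\) with \(\Theta=CD^N\). Its deviation satisfies, together with its derivatives,
\begin{equation}\label{eq:vh}
v_h=\kappa_0\varepsilon\varrho^N+O\bigl(\varepsilon D^N(hD)^{1/2}\bigr).
\end{equation}

\emph{The case \(m>2\).} Here \(a>2N\), so \(\Theta\in L^2(\mu)\). The solution \(\varrho^N\) is nontrivial, because \(\partial_w^2\bar\partial_w^2\varrho^{N+1}\ne0\) when \(N\ge3\). Corollary~\ref{cor:strict} applies.

\emph{The case \(m=2\).} Here \(k=1\), \(a=2N\) and \(\lambda_a=2n+3\). By \eqref{eq:siegel}, \(\tau_3=O(\varepsilon^2)\) and \(\tau_2=O(\varepsilon^2\log(1/h))\). So the error in \eqref{eq:lower} is \(O(\varepsilon^2\sqrt{\log(1/h)})\).

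Take \(H=2^Nb\,\kappa_0\varepsilon w^N\), with \(b\) real. In the integral in \eqref{eq:lower} we make four replacements: \(v_h\) by \(\kappa_0\varepsilon\varrho^N\), \(G\) by \(1/\lambda_a\), \(D\) by \(|w|\), and \(\chi\) by the indicator of \(\{1<|w|<1/h\}\). By \eqref{eq:siegel}, \eqref{eq:vh} and \(\rho\le4/D\), each costs \(O(\varepsilon^2)\).

The eigenvalues of \(i\ddb\varrho^N\) are \(\varrho^N\) times \(n,-1,\dots,-1\). The new integrand is invariant under the dilations, as a measure. Writing \(w=|w|e^{i\psi}\) and \(\varrho=2|w|t\), we find that the integral in \eqref{eq:lower} equals
\[
c\,\kappa_0^2\,\Lambda\,\varepsilon^2\log(1/h)+O(\varepsilon^2),
\]
where \(c>0\) and
\[
\Lambda=\int_{-\pi/2}^{\pi/2}\int_0^{\cos\psi}
\Bigl(\frac{n^2+n-1}{2n+3}\,t^{2N}-(t^N-b\cos N\psi)^2\Bigr)\,t^N(\cos\psi-t)^{n-2}\,dt\,d\psi .
\]
If \(n\ge3\), then \(n^2+n-1>2n+3\), so \(\Lambda>0\) for \(b=0\). If \(n=2\), the integrals of \(t^6\), \(t^3\cos3\psi\) and \(\cos^23\psi\) against \(t^3\,dt\,d\psi\) are \(63\pi/2560\), \(3\pi/128\) and \(3\pi/64\). For \(b=1/2\) we obtain
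\[
\Lambda=\frac57\cdot\frac{63\pi}{2560}-\frac{33\pi}{2560}=\frac{3\pi}{640}>0 .
\]
In both cases the right side of \eqref{eq:lower} is positive for small \(h\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \(T_m\le t_m\) near \(p\). By Proposition~\ref{prop:nonspherical}, the boundary is spherical near \(p\). By Proposition~\ref{prop:spherical}, \(\omega=\omega_0\) in a chart near \(p\). Since \(\omega\) is real-analytic, this proves (1).

Suppose that \(\omega_m=\omega\) near \(p\). Then \(\log(T_m/t_m)\) is pluriharmonic there, and it vanishes on the boundary by Corollary~\ref{cor:limit}. In coordinates in which the boundary is strictly convex, a one-sided neighborhood of \(p\) is filled by small discs attached to the boundary. By the maximum principle on these discs, \(T_m=t_m\) near \(p\). Hence \(\omega=\omega_0\) in a chart, by the first part.

We finish with Calabi's rigidity argument \cite{Ca}. In this chart \(K_m\) equals the kernel of the ball on the diagonal, and therefore off the diagonal. A reproducing kernel determines its Hilbert space. So the forms \(\xi^\gamma(d\xi)^m\) extend to holomorphic forms \(s_\gamma\) on \(X\), with the same inner products as on \(\B^n\).

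The quotients of the \(s_\gamma\) extend \(\xi\) meromorphically to \(X\), and \(s_\gamma=\xi^\gamma s_0\). Convergence of the series for \(K_m\) gives \(|\xi|<1\) wherever \(s_0\ne0\). Thus \(\xi\) is a holomorphic map \(X\to\B^n\). By analytic continuation, \(\xi^*\omega_0=\omega\) and \(|s_0|=|d\xi|^m\) on \(X\).

Let \(M\) be the multiplicity function of \(\xi\). The equality of inner products says that \(M\mu\) and \(\mu\) have the same moments, so \(M=1\) almost everywhere. Since \(\xi\) is open, it is injective, and its image has full measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
On the ball \(T_m\) is constant, so \(\omega_m=\omega\). Conversely, Proposition~\ref{prop:gontard} and Theorem~\ref{thm:main} give an open isometric embedding \(\Omega\to\B^n\). It is onto because \(\omega\) is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stein}]
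The regular part of a Stein space admits a complete K\"ahler metric \cite{De}, so Theorem~\ref{thm:main} embeds it isometrically in \(\B^n\). By normality the embedding extends to \(\Omega\). Near each singular point the extension is finite of degree one, and hence is a local isomorphism. So \(\Omega\) is smooth and \(\omega\) extends to it. Since all boundary points are regular, \(\omega\) is complete, and the embedding is onto.
\end{proof}

\appendix

\section{Unique continuation}\label{app:uc}

Unique continuation from infinity goes back to Mazzeo \cite{Ma}; for complex hyperbolic versions see \cite{BH,LL,EG}. We give a direct proof of the statement we need, using Almgren's frequency function as in Garofalo--Lin \cite{GL}.

\begin{lemma}\label{lem:uc}
Let \(v\) solve \((\omega_0+i\ddb v)^n=e^v\omega_0^n\) in a cap of \(\B^n\) around a boundary point \(p\). If \(v\) and its first three covariant derivatives are \(O(\rho^{N+1})\), then \(v\) vanishes near \(p\).
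\end{lemma}

\begin{proof}
Let \(\gamma_0\) be the Riemannian metric whose Laplace--Beltrami operator is \(N\Delta\). For this metric, \(-\log\rho\) has Laplacian \(n\) and square gradient \(1-\rho\). Near the sphere its level sets are uniformly strictly convex.

Take \(p=(1,0,\dots,0)\) and \(\psi=\re\xi_1-b\), with \(b<1\) close to \(1\). On \(\{\psi>0\}\) put
\[
\varphi=\log(\psi^2/\rho),
\]
so that \(\rho\le e^{-\varphi}\). The covariant derivatives of \(\psi\) are \(O(\sqrt\rho)\). Hence those of \(\log\psi\) are \(O(e^{-\varphi/2})\) for large \(\varphi\).

The equation can be written as
\[
n\,i\ddb v\wedge\int_0^1(\omega_0+ti\ddb v)^{n-1}dt=(e^v-1)\,\omega_0^n .
\]
The integral is a closed form. So \(\dv(\mathcal A\nabla v)=V_0v\), where \(\mathcal A\) is symmetric, and \(\mathcal A-I\) and \(V_0-N\) are \(O(\rho)\) in \(C^1\).

On \(\{\varphi>r_0\}\), with \(r_0\) large, put \(\alpha=\langle\mathcal A\nabla\varphi,\nabla\varphi\rangle\). We now use the metric \(\gamma\) with inverse \(\mathcal A/\alpha\), and take divergences and integrals with respect to the measure \(\alpha\,d\mathrm{vol}_{\gamma_0}\). Then \(|\nabla\varphi|=1\) and \(\dv\nabla v=Vv\), where
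\[
|\dv\nabla\varphi-n|+|V-N|+|\nabla V|\le Ce^{-\varphi/2},\qquad
\Hess\varphi\ge c\,(\gamma-d\varphi^2)
\]
for some \(c>0\). The decay of \(v\) gives
\begin{equation}\label{eq:finite}
\int(v^2+|\nabla v|^2)\,e^{(N+2)\varphi}<\infty .
\end{equation}
The sets \(\{\varphi\ge r\}\) are complete, so \eqref{eq:finite} justifies the uses of the divergence theorem below, for almost every \(r\).

Write \(v'=\langle\nabla v,\nabla\varphi\rangle\). Integrating over \(\{\varphi=r\}\), put
\[
I=\int v^2,\qquad A=\int v'^2,\qquad B=\int(|\nabla v|^2-v'^2),\qquad W=-\int vv' .
\]
Also put \(S(r)=\int_r^\infty B\) and \(\epsilon=e^{-r/2}\). Then \(W=\int_{\{\varphi>r\}}(|\nabla v|^2+Vv^2)\ge0\). The functions \(I\) and \(W\) are absolutely continuous, with
\begin{equation}\label{eq:IW}
I'=-2W+(n+O(\epsilon))I,\qquad -W'=A+B+(N+O(\epsilon))I .
\end{equation}
The vector field \(2v'\nabla v-(|\nabla v|^2+Vv^2)\nabla\varphi\) has divergence
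\[
2\Hess\varphi(\nabla v,\nabla v)-(|\nabla v|^2+Vv^2)\dv\nabla\varphi-\langle\nabla V,\nabla\varphi\rangle v^2 .
\]
Integrating over \(\{\varphi>r\}\) gives
\begin{equation}\label{eq:rellich}
2A+W'\le(n+C\epsilon)W-2cS .
\end{equation}

If \(I(r)=0\) for some \(r\), then \(v=0\) on \(\{\varphi>r\}\) by the maximum principle, and we are done. So assume that \(I>0\), and put \(\nu=W/I\ge0\). By \eqref{eq:IW} and \eqref{eq:rellich},
\[
\nu'\le-2\Bigl(\frac AI-\nu^2\Bigr)-\frac{2cS}I+C\epsilon\nu ,
\]
and \(A/I\ge\nu^2\) by Cauchy--Schwarz. Hence \(\nu\) has a finite limit \(\nu_\infty\), and both \(A/I-\nu^2\) and \(S/I\) are integrable in \(r\). Since \(I'/I\) is bounded, \(\int_r^{r+1}B/I\le CS(r)/I(r)\), so \(B/I\) is integrable as well.

Now \eqref{eq:IW} shows that \(\nu'-(\nu^2-n\nu-N)\) is integrable. Therefore \(\nu_\infty^2-n\nu_\infty-N=0\), that is, \(\nu_\infty=N\). It follows that \(I'/I\to n-2N=-(N+1)\), which contradicts \eqref{eq:finite}.
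\end{proof}

\section{The case \(m=1\)}\label{app:one}

For \(m=1\) the error from the unknown part of the domain is larger than the quadratic term, and the argument above does not apply. We record what a different argument gives. It rests on the classical link between minimal domains, representative domains and moments of inertia; see \cite{Mat}. Let \(K(z,w)\) be the Bergman kernel of \(\Omega\). Bergman's representative map at \(w\) is defined, off the zeros of \(K(\cdot,w)\), by
\[
\Phi_j(z)=\partial_{\bar w_j}\log\frac{K(z,w)}{K(w,w)} .
\]

\begin{proposition}
Question~\ref{q:local} has an affirmative answer if the representative map at some point is injective. In particular, this is so for complete circular domains.
\end{proposition}

\begin{proof}
The Bergman metric \(g\) satisfies \(\det g=B_0K\), where \(B_0=\pi^nN^n/n!\) is the value for the ball \cite[Theorem~2.9 and Lemma~3.2]{HHL}. Choose linear coordinates in which \(g(w)=I\), so that \(K(w,w)=1/B_0\). Polarizing the identity gives \(\det\Phi'(z)=K(z,w)/K(w,w)\).

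Let \(\mathcal D\) be the image of \(\Phi\). By injectivity and the reproducing property, \(\mathcal D\) has volume \(B_0\), and \(\int_{\mathcal D}|\xi|^2d\lambda=nB_0\). Therefore
\[
B_0=\int_{\mathcal D}(N-|\xi|^2)\,d\lambda\le\int_{\{|\xi|^2<N\}}(N-|\xi|^2)\,d\lambda=B_0 .
\]
Equality forces the open set \(\mathcal D\) to lie in the ball of radius \(\sqrt N\). So \(\Phi\) extends to a holomorphic map of \(\Omega\) into that ball, and it is an isometry at \(w\) for the two K\"ahler--Einstein metrics.

Let \(f\) be the logarithm of the ratio of the pulled-back volume form to the volume form of \(g\). The Schwarz lemma for volume forms \cite{MY} gives \(f\le0\), and \(f(w)=0\). The inequality of arithmetic and geometric means gives \(\Delta_gf\ge n(e^{f/n}-1)\). By the strong maximum principle \(f=0\), and the equality case shows that \(\Phi\) is a local isometry. Since \(g\) is complete, \(\Phi\) is a biholomorphism onto the ball.

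Finally, at the center of a complete circular domain, \(\Phi\) is linear and invertible.
\end{proof}

\end{document}
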